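\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfstartview=FitH]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\title{Descent of spectral gaps in a single step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Oppenheim's theorem on the descent of spectral gaps,
also known as the trickling down theorem. The proof passes from the
$1$-dimensional links to the whole complex in one step, and obtains the sharp
bounds at both ends of the spectrum from one variance identity.
\end{abstract}

\section{Introduction}

Consider a finite connected graph $G$ with positive weights on its edges. The
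eigenvalues of its normalized Laplacian lie in $[0,2]$, and $0$ is a simple
eigenvalue. Write $\lambda(G)$ and $\kappa(G)$ for the least and the greatest of
the positive eigenvalues. The closer these are to $1$, the better $G$ expands.

In \cite{Opp}, Oppenheim proposed to measure the expansion of a simplicial
complex by the expansion of its $1$-dimensional links. Let $X$ be a finite pure
$n$-dimensional complex, $n\geq 1$, and let $X^{(k)}$ be its set of
$k$-simplices, with $X^{(-1)}=\{\emptyset\}$. The link of a simplex $\tau$ is
$$X_\tau=\{\eta\in X:\ \eta\cap\tau=\emptyset,\ \eta\cup\tau\in X\},$$
so that $X_\emptyset=X$. By the eigenvalues of a link we mean those of the
Laplacian of its $1$-skeleton. The weights are induced by arbitrary positive
weights on $X^{(n)}$, as explained in Section \ref{sec:framework}.

\begin{definition}
Let $\kappa\geq\lambda>\frac{n-1}{n}$. The complex $X$ has
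\emph{$(\lambda,\kappa)$-local spectral expansion} if all its links of positive
dimension, including $X$ itself, are connected, and the positive eigenvalues of
$X_\sigma$ lie in $[\lambda,\kappa]$ for all $\sigma\in X^{(n-2)}$. The choice
$\kappa=2$ gives the one-sided notion.
\end{definition}

The main theorem of \cite{Opp} is stated in terms of the iterates of
$f(x)=2-\frac1x$, which are
$$f^l(x)=\frac{(l+1)x-l}{lx-(l-1)},\qquad l\geq 0 .$$

\begin{theorem}[Oppenheim]
\label{thm:main}
If $X$ has $(\lambda,\kappa)$-local spectral expansion, then for all
$-1\leq k\leq n-2$ and all $\tau\in X^{(k)}$,
$$f^{n-k-2}(\lambda)\leq\lambda(X_\tau)\qquad\text{and}\qquad
\kappa(X_\tau)\leq f^{n-k-2}(\kappa).$$
\end{theorem}

We prove this by looking at a single auxiliary graph, whose vertices are the
$(n-1)$-simplices of $X$. Its Laplacian is an average of $n$ Laplacians of
$1$-dimensional links. The square of an average is the mean square minus the
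variance. The hypothesis controls the mean square, and Jensen's inequality
controls the variance. This gives a spectral gap for the auxiliary graph, and
one test function turns that gap into the lower bound of the theorem. For the
same test function Jensen's inequality is an equality, and this gives the upper
bound.

For completeness we also deduce the second theorem of \cite{Opp}. Recall that
$X$ is \emph{$(n+1)$-partite} if its vertices are divided into sides
$S_0,\dots,S_n$ so that each $n$-simplex has one vertex in each side.

\begin{theorem}[Oppenheim]
\label{thm:partite}
Suppose that $X$ is $(n+1)$-partite and has $(\lambda,2)$-local spectral
expansion. Let $-1\leq k\leq n-2$ and $\tau\in X^{(k)}$. Then every eigenvalue
$\mu\notin\{0,\frac{n-k}{n-k-1}\}$ of $X_\tau$ satisfies
$$f^{n-k-2}(\lambda)\leq\mu\leq 1+(n-k-1)\bigl(1-f^{n-k-2}(\lambda)\bigr).$$
\end{theorem}

Two earlier proofs are the natural points of comparison. The standard one is
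that of \cite{Opp} (see also the survey \cite{GK}). It restricts an
eigenfunction to the links of vertices, gains one dimension by solving a
quadratic inequality, and repeats this through all dimensions, checking that the
bounds stay positive. In our proof there are no intermediate spectral estimates
and no iteration. The closed form of $f^{n-1}$ and the threshold $\frac{n-1}{n}$
come directly out of the variance identity, and the only induction left is a
standard combinatorial remark on connectivity. The saving is in this structure:
Oppenheim's single step is itself short, and for $n=2$, where there is nothing
to iterate, we do not claim to shorten it.

The closest work is the recent simplified proof of Chen and Liu \cite{CL}, which
also avoids the iteration and gives the lower bound of Theorem \ref{thm:main}.
They square the Laplacian of the down-up walk on the $n$-simplices. They must
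therefore first transfer the hypothesis from the vertices of each
$1$-dimensional link to its edges. At the end they return to the vertices of $X$
by a separate lemma, which sharpens a result of \cite{AJKPV} by estimating a
conditional mean. Working one dimension lower removes both steps: the hypothesis
applies as it stands, and the Rayleigh quotient of the test function is known
exactly. It also gives the upper bound, which \cite{CL} does not treat.

Several ingredients are borrowed. Localizing to links goes back to Garland
\cite{Gar}. Proving a gap by comparing a Laplacian with its square is Bochner's
method; see \cite{BCDP}, and \cite{CL,LL} for its use on complexes. Additive
test functions are used in \cite{AJKPV,CL}. The value of the gap of the
auxiliary graph is also known, since it amounts to the down-up gap that follows
from \cite{Opp,AL} and is reproved in \cite{CL}. Our contribution is the
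two-sided computation of Proposition \ref{prop:key} and the resulting proof.
None of the cited results is used below.

\medskip
\textbf{Structure of this paper.} Section \ref{sec:framework} fixes notation.
Section \ref{sec:links} compares the links with the auxiliary graph. Theorem
\ref{thm:main} is proved in Section \ref{sec:gaps}, and Theorem
\ref{thm:partite} in Section \ref{sec:partite}.

\section{Framework}
\label{sec:framework}

\subsection{Weighted graphs and Laplacians}

A \emph{random edge} of a weighted graph without isolated vertices is an ordered
pair $(x,y)$ of adjacent vertices, drawn with probability proportional to the
weight of $\{x,y\}$. For real functions on the vertices, the inner product and
the normalized Laplacian are
$$\langle\phi,\psi\rangle=\E[\phi(x)\psi(x)],\qquad
\Delta\phi(x)=\E[\phi(x)-\phi(y)\mid x].$$
Since $(x,y)$ and $(y,x)$ have the same law, $\Delta$ is self-adjoint and
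$$\langle\Delta\phi,\phi\rangle=\tfrac12\E(\phi(x)-\phi(y))^2 .$$
In particular, on a connected graph the kernel of $\Delta$ consists of the
constants. If the positive eigenvalues lie in $[\lambda,\kappa]$, then expanding
in eigenfunctions shows that for every $\phi$,
\begin{equation}
\label{eq:square}
\lambda\langle\Delta\phi,\phi\rangle\leq\|\Delta\phi\|^2\leq
\kappa\langle\Delta\phi,\phi\rangle .
\end{equation}

\subsection{Weighted simplicial complexes}

Fix positive weights $m(s)$, $s\in X^{(n)}$. For any simplex $\tau$, let
$m(\tau)$ be the total weight of the $n$-simplices containing it. A simplex
$\eta$ of $X_\tau$ is given the weight $m(\tau\cup\eta)$. The balanced weights of
\cite{Opp} differ from these by a factor depending only on the dimension, so
they define the same Laplacians. We write $\Delta_\tau$ for the Laplacian of the
$1$-skeleton of $X_\tau$, and $\Delta=\Delta_\emptyset$.

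\begin{definition}
A \emph{ridge} is an $(n-1)$-simplex. The \emph{ridge graph} $G(X)$ has the
ridges as vertices. Two ridges $\rho,\rho'$ are adjacent if
$\rho\cup\rho'\in X^{(n)}$, and the edge between them has weight
$m(\rho\cup\rho')$. The Laplacian of $G(X)$ is denoted by $L$.
\end{definition}

All expectations below refer to one experiment. Draw $s\in X^{(n)}$ with
probability proportional to $m(s)$, list its vertices in a uniformly random
order $v_0,\dots,v_n$, and put
$$\rho_i=s\setminus\{v_i\},\qquad \sigma=\{v_2,\dots,v_n\}.$$
The definitions of the weights say that:
\begin{enumerate}
\item[(a)] for $i\neq j$, $(v_i,v_j)$ is a random edge of the $1$-skeleton of $X$;
\item[(b)] for $i\neq j$, $(\rho_i,\rho_j)$ is a random edge of $G(X)$;
\item[(c)] given $v_2,\dots,v_n$, the pair $(v_1,v_0)$ is a random edge of
$X_\sigma$.
\end{enumerate}

Put $c=\frac{n-1}{n}$. For real numbers $a_1,\dots,a_n$ we have
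$(\sum_j a_j)^2=n\sum_j a_j^2-\sum_{i<j}(a_i-a_j)^2$. Hence, if $n\geq2$ and the
joint law of random variables $A_1,\dots,A_n$ is invariant under permutations,
then
\begin{equation}
\label{eq:variance}
\E\Bigl(\frac1n\sum_{j=1}^nA_j\Bigr)^2=\E A_1^2-c\cdot\tfrac12\E(A_1-A_2)^2 .
\end{equation}

\section{Links and the ridge graph}
\label{sec:links}

\subsection{Localization}

Call a function $h$ on the ridges \emph{additive} if
$h(\rho)=\frac1n\sum_{v\in\rho}\phi(v)$ for some function $\phi$ on the vertices
of $X$.

\begin{proposition}
\label{prop:key}
Let $n\geq2$, and suppose that the positive eigenvalues of every $1$-dimensional
link lie in $[\lambda,\kappa]$. Then
\begin{align*}
\|Lh\|^2&\geq(\lambda-c)\langle Lh,h\rangle\quad\text{for every }h,\\
\|Lh\|^2&\leq(\kappa-c)\langle Lh,h\rangle\quad\text{for every additive }h.
\end{align*}
\end{proposition}

\begin{proof}
Write $h_i=h(\rho_i)$ and $\mathcal E=\langle Lh,h\rangle$. By (b),
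$\mathcal E=\frac12\E(h_i-h_j)^2$ whenever $i\neq j$. Put
$$D_j=\E[h_0-h_j\mid v_1,\dots,v_n],\qquad 1\leq j\leq n.$$
Permuting $v_1,\dots,v_n$ permutes $D_1,\dots,D_n$ in the same way. So, by (b),
$Lh(\rho_0)=\E[D_1\mid\rho_0]=\frac1n\sum_jD_j$, and \eqref{eq:variance} gives
\begin{equation}
\label{eq:key}
\|Lh\|^2=\E D_1^2-c\cdot\tfrac12\E(D_1-D_2)^2 .
\end{equation}

For the first term, define $h_\sigma(v)=h(\sigma\cup\{v\})$ on the vertices of
$X_\sigma$. Then $h_0=h_\sigma(v_1)$ and $h_1=h_\sigma(v_0)$, so
$D_1=\Delta_\sigma h_\sigma(v_1)$ by (c). Applying \eqref{eq:square} to
$h_\sigma$ and averaging over $\sigma$, we get
$$\lambda\mathcal E\leq\E D_1^2\leq\kappa\mathcal E .$$

For the second term, $D_1-D_2=\E[h_2-h_1\mid v_1,\dots,v_n]$, so by Jensen's
inequality
$$\tfrac12\E(D_1-D_2)^2\leq\mathcal E .$$
Equality holds if $h$ is additive, because then
$h_2-h_1=\frac1n(\phi(v_1)-\phi(v_2))$ does not involve $v_0$. Substituting into
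\eqref{eq:key} gives both claims.
\end{proof}

\subsection{Connectivity}

The following fact is standard; a variant appears in \cite{Opp}.

\begin{lemma}
\label{lem:connected}
If all links of positive dimension, including $X$, are connected, then $G(X)$ is
connected.
\end{lemma}

\begin{proof}
For $n=1$ we have $G(X)=X$. For $n\geq2$, the ridges containing a vertex $v$
span a copy of $G(X_{\{v\}})$, so by induction they lie in one component of
$G(X)$. Adjacent vertices lie in a common ridge and therefore determine the same
component. Since $X$ is connected, there is only one component.
\end{proof}

\section{Spectral gaps of links}
\label{sec:gaps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The link $X_\tau$ has dimension $n-k-1\leq n$ and its links are links of $X$, so
it also has $(\lambda,\kappa)$-local spectral expansion. It therefore suffices to
treat $\tau=\emptyset$. For $n=1$ the claim is the hypothesis, so let $n\geq2$.

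Let $\Delta\phi=\mu\phi$ with $\mu>0$ and $\|\phi\|=1$, and put
$h(\rho)=\frac1n\sum_{v\in\rho}\phi(v)$. Since $\phi$ has mean zero, so does
$h$. By (a), (b) and \eqref{eq:variance},
$$\langle Lh,h\rangle=\frac1{2n^2}\E(\phi(v_1)-\phi(v_0))^2=\frac{\mu}{n^2},
\qquad \|h\|^2=1-c\mu .$$
In particular $h\neq0$, and its Rayleigh quotient
$R=\langle Lh,h\rangle/\|h\|^2$ is positive and satisfies
\begin{equation}
\label{eq:mu}
\frac1\mu=c+\frac1{n^2R}.
\end{equation}

The first inequality of Proposition \ref{prop:key}, applied to eigenfunctions of
$L$, shows that every positive eigenvalue of $L$ is at least $\lambda-c$. By
Lemma \ref{lem:connected}, $h$ is orthogonal to the kernel of $L$. Hence
$R\geq\lambda-c>0$. The Cauchy--Schwarz inequality and the second inequality of
the proposition give
$$R\leq\frac{\|Lh\|^2}{\langle Lh,h\rangle}\leq\kappa-c .$$
Finally, for $x>c$,
$$c+\frac1{n^2(x-c)}=\frac{(n-1)x-(n-2)}{nx-(n-1)}=\frac1{f^{n-1}(x)} .$$
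Thus \eqref{eq:mu} turns $\lambda-c\leq R\leq\kappa-c$ into
$f^{n-1}(\lambda)\leq\mu\leq f^{n-1}(\kappa)$.
\end{proof}

\begin{remark}
The proof needs less connectivity than the theorem assumes. The lower bound for
$X_\tau$ uses only that the graph $G(X_\tau)$ is connected, and the upper bound
uses no connectivity at all.
\end{remark}

\section{Spectral gaps of links in partite complexes}
\label{sec:partite}

To pass from the lower bound to the upper bound we use Oppenheim's device of
rescaling an eigenfunction on each side, written here with vectors.

\begin{proof}[Proof of Theorem \ref{thm:partite}]
The link $X_\tau$ is $(n-k)$-partite, so again we may take $\tau=\emptyset$. Put
$\ell=f^{n-1}(\lambda)$. By Theorem \ref{thm:main}, all positive eigenvalues of
$\Delta$ are at least $\ell$.

Let $\Delta\phi=\mu\phi$ with $\|\phi\|=1$ and $\mu\notin\{0,\frac{n+1}{n}\}$,
and let $\chi_i$ be the indicator of $S_i$. Given $v_0$, the vertex $v_1$ is
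equally likely to lie in each of the other $n$ sides, so
$\Delta\chi_i=\frac{n+1}{n}\chi_i-\frac1n$. As $\phi$ has mean zero, this gives
$\mu\langle\phi,\chi_i\rangle=\frac{n+1}{n}\langle\phi,\chi_i\rangle$, and hence
$\langle\phi,\chi_i\rangle=0$.

Let $e_0,\dots,e_n\in\mathbb R^n$ be the vertices of a regular simplex inscribed
in the unit sphere, so that $e_i\cdot e_j=-\frac1n$ for $i\neq j$. Put
$\Psi(v)=\phi(v)e_i$ for $v\in S_i$. Each coordinate of $\Psi$ has mean zero.
Applying the spectral gap of the connected complex $X$ to each coordinate and
summing, we obtain
$$\ell=\ell\,\E|\Psi(v_0)|^2\leq\tfrac12\E|\Psi(v_0)-\Psi(v_1)|^2
=1+\frac1n\E[\phi(v_0)\phi(v_1)]=1+\frac{1-\mu}{n}.$$
Therefore $\mu\leq1+n(1-\ell)$.
\end{proof}

\begin{remark}
Write $\ell=f^{n-k-2}(\lambda)$. In the arXiv version of \cite{Opp} the upper
bound of Theorem \ref{thm:partite} is printed as $1-(n-k)(1-\ell)$. The first
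minus sign is a misprint, as the hexagon shows ($n=1$, $k=-1$,
$\lambda=\frac12$, $\mu=\frac32$). The corrected bound $1+(n-k)(1-\ell)$ follows
from Theorem \ref{thm:partite}, whose two inequalities force $\ell\leq1$.
\end{remark}

\end{document}
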